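# A short proof of the circumcenter extension theorem for Hadamard manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Incerti-Medici proved that, under visibility hypotheses, a Möbius homeomorphism between the boundaries of two Hadamard manifolds has a continuous circumcenter extension, which is locally ½-Hölder away from an explicit flat locus. We give a short proof based on the convexity of Busemann functions. It needs no lower curvature bound, and the boundary map need not be continuous or preserve visible pairs. We also recover the applications to cocompact actions, CAT(−1) manifolds and surfaces. For CAT(−1) manifolds of dimension $n$, the additive constant $\ln 2$ improves to $\ln\frac{2n}{n+1}$.

## 1. Introduction

### Definitions

Let $X,Y$ be Hadamard manifolds of dimension at least two. For $x\in X$ and $\xi\in\partial X$, let $\xi_x$ be the unit-speed ray from $x$ to $\xi$. The Gromov product is the nondecreasing limit
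$$
(\xi|\eta)_x=\lim_{t\to\infty}\Big(t-\tfrac12 d(\xi_x(t),\eta_x(t))\Big)\in[0,\infty].
$$
It vanishes exactly when the two rays form a geodesic line. We then call $\xi,\eta$ *opposite at $x$*. We call $\xi,\eta$ *linked* ("algebraically visible" in [IM]) if their Gromov product is finite.

A quadruple is *admissible* if, among any three of its entries, at least two of the three pairs are linked. Its cross ratio is
$$
\frac{\rho(\xi_1,\xi_2)\,\rho(\xi_3,\xi_4)}{\rho(\xi_1,\xi_3)\,\rho(\xi_2,\xi_4)}\in[0,\infty],\qquad \rho(\xi,\eta)=e^{-(\xi|\eta)_x}.
$$
By Lemma 1 below, linking and cross ratios do not depend on $x$. A map $f:\partial X\to\partial Y$ is *Möbius* if it sends linked pairs to linked pairs and preserves the cross ratios of admissible quadruples.

A line has *rank one* if it bounds no flat half-plane. The *flat locus* $F_Y\subset Y$ consists of the initial points of those rays that carry a nonzero perpendicular Jacobi field of constant length.

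### The theorem

**Theorem.** *Let $f:\partial X\to\partial Y$ be a Möbius bijection. Assume:*

* **(V)** *any three points of $\partial X$ are linked to a common point;*
* **(R)** *every point of $\partial X$ is an endpoint of a rank one line.*

**(a)** *For $x\in X$ and $y\in Y$ there is a unique function $u_{x,y}:\partial X\to\mathbb R$ such that*
$$
2(f\xi|f\eta)_y=2(\xi|\eta)_x+u_{x,y}(\xi)+u_{x,y}(\eta)\qquad\text{for all }\xi,\eta. \tag{1}
$$
*It is bounded. The function $M(x)=\inf_y\|u_{x,y}\|_\infty$ is 1-Lipschitz, and the set $M_x\subset Y$ of minimizers is nonempty, compact and convex.*

*Let $\sim$ be the equivalence relation on $Y$ generated by identifying the points of each $M_x$, and let $P:Y\to Y/{\sim}$ be the quotient map. The **circumcenter extension** $F:X\to Y/{\sim}$ sends $x$ to the class containing $M_x$.*

**(b)** *$F$ is continuous.*

**(c)** *$F_Y$ is closed, and $P$ maps $Y\setminus F_Y$ homeomorphically onto an open set.*

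**(d)** *On the open set $X\setminus F^{-1}(P(F_Y))$, the map $F$, viewed as a map to $Y\setminus F_Y$, is locally ½-Hölder.*

### Previous results

For proper, geodesically complete CAT(−1) spaces, Biswas [B1] extended Möbius homeomorphisms to $(1,\ln2)$-quasi-isometries, using a nearest-point projection in a space of boundary metrics. In [B2] he identified this extension with a circumcenter map and proved that it is locally ½-Hölder. For curvature in $[-b^2,-1]$ he obtained the additive constant $(1-1/b)\ln 2$, and the preprint [B3] states a bi-Lipschitz theorem in that setting. All these results need a negative upper curvature bound.

In nonpositive curvature the theorem is due to Incerti-Medici [IM, Theorem 4.6], and I know of no other proof. His hypotheses imply ours. He assumes that:

* both curvatures are bounded below;
* both boundaries satisfy the four-point version of (V);
* every point of either boundary lies in a "rank 1 hinge", which implies (R);
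* $f$ is a homeomorphism, and $f^{\pm1}$ preserve visible pairs, that is, pairs joined by a line.

His function $u_{x,y}$ satisfies (1), by [IM, Lemmas 2.16 and 3.6]. So by uniqueness our $M_x$, $\sim$ and $F$ are exactly his. No result of [IM] is used in the proofs below.

### What is new

The proof in [IM] constructs a conjugacy between quotients of the two geodesic flows. It proves that $u_{x,y}$ is continuous, by studying the existence and convergence of lines near a rank one line and then transferring rank one through $f$. It analyzes the extremal directions of $u_{x,y}$ to show that a nontrivial $M_x$ is covered by flat strips. A separate Taylor expansion argument then gives the Hölder estimate.

Three observations replace these steps.

1. Identity (1) is a purely algebraic consequence of the Möbius property, and it suffices to define $F$. No flow conjugacy is needed.
2. Only a lower bound on $u_{x,y}$ needs a geometric argument. It follows from the stability of a bounded sublevel set of a convex function on $X$ (Lemmas 2 and 4).
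3. One midpoint inequality, (5) below, gives both the uniqueness of minimizers off $F_Y$ and the Hölder estimate. Its constant depends only on $Y$, and extremal directions play no role.

The complete proof is Section 3. Section 4, which the theorem does not depend on, proves the three applications stated in the introduction of [IM].

The nearest-point viewpoint, the max–min argument in Lemma 4, and the use of exponentials of Busemann functions come from [B1, B2]. Lemmas 1, 2 and 5 have counterparts in [IM, 2.9, 2.11 and 4.1]. Lemma 2 is also related to [Ba, Lemma III.3.1].

## 2. Standard facts

Fix base points $o\in X$ and $o'\in Y$. In either manifold, let $b_\xi$ be the Busemann function of $\xi$ that vanishes at the base point, and put $v_x(\xi)=\xi_x'(0)$. The map $v_x$ identifies the boundary with the unit sphere at $x$, and $v_x(\xi)$ is jointly continuous. We use three classical facts about Hadamard manifolds.

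**(F1)** [BH, Chapter II.8] The function $b_\xi$ is convex and 1-Lipschitz, $b_\xi(x)$ is jointly continuous in $(\xi,x)$, and
$$b_\xi(z)-b_\xi(x)=\lim_{t\to\infty}\big(d(z,\xi_x(t))-t\big).$$

**(F2)** [BH, Theorem II.2.14] The union of the lines parallel to a given line is convex and splits isometrically as $N\times\mathbb R$. The lines are the sets $\{p\}\times\mathbb R$.

**(F3)** [HI, Proposition 3.1] The function $b_\xi$ is $C^2$, its gradient at $x$ is $-v_x(\xi)$, and
$$\operatorname{Hess}b_\xi(w,w)=-\langle J'(0),J(0)\rangle,$$
where $J$ is the unique bounded Jacobi field along $\xi_x$ with $J(0)=w$.

## 3. Proof of the theorem

### Gromov products

**Lemma 1.** *We have*
$$
-(\xi|\eta)_o=\tfrac12\inf_X(b_\xi+b_\eta)=\inf_X\max(b_\xi,b_\eta), \tag{2}
$$
$$
2(\xi|\eta)_x=2(\xi|\eta)_o+b_\xi(x)+b_\eta(x). \tag{3}
$$

*Proof.* Put $p_t=\xi_o(t)$, $q_t=\eta_o(t)$ and $a_t=t-\frac12d(p_t,q_t)$. For every $z$,
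$$d(z,p_t)+d(z,q_t)-2t\ge-2a_t,$$
so $b_\xi+b_\eta\ge-2(\xi|\eta)_o$. On the other hand $b_\xi(p_t)=b_\eta(q_t)=-t$, so both functions are at most $-a_t$ at the midpoint of $[p_t,q_t]$. This proves (2). Moving the base point to $x$ subtracts the constants $b_\xi(x)$ and $b_\eta(x)$ from the two functions, which gives (3). ∎

**Lemma 2.** *If a rank one line joins $\xi$ and $\eta$, then $\zeta\mapsto(\zeta|\eta)_x$ is finite and continuous near $\xi$.*

*Proof.* By (3) we may assume that $x=o$ lies on the line. Put $h_\zeta=\max(b_\zeta,b_\eta)$, a convex function vanishing at $o$.

We claim that the closed convex set $C=\{h_\xi\le0\}$ is bounded. For $z\in C$, (3) gives
$$0\le2(\xi|\eta)_z=b_\xi(z)+b_\eta(z)\le0.$$
So $z$ lies on a line from $\eta$ to $\xi$, and $b_\xi(z)=0$. Thus $C$ lies in a slice $N\times\{0\}$ of the splitting (F2). If $C$ were unbounded, it would contain a ray from $o$. The product of this ray with $\mathbb R$ would be a flat half-plane bounded by our line. This proves the claim.

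Hence $h_\xi>0$ on the boundary sphere of some closed ball $B$ about $o$. By compactness, the same holds for $h_\zeta$ when $\zeta$ is near $\xi$. By convexity, $h_\zeta>0$ outside $B$ as well. So (2) gives $(\zeta|\eta)_o=-\min_Bh_\zeta$, which is finite and continuous in $\zeta$. ∎

### The function $u_{x,y}$

**Lemma 3.** *Equation (1) has a unique solution. It has the form*
$$u_{x,y}(\xi)=\beta_\xi(y)-b_\xi(x),\qquad \beta_\xi=b_{f\xi}+c(\xi),$$
*for a function $c:\partial X\to\mathbb R$.*

*Proof.* For linked pairs put $\delta(\xi,\eta)=2(f\xi|f\eta)_{o'}-2(\xi|\eta)_o$. If $\omega$ and $\omega'$ are each linked to both $\xi$ and $\xi'$, then $(\xi,\omega,\omega',\xi')$ is admissible. Preservation of its cross ratio says that
$$\Delta(\xi,\xi')=\delta(\xi,\omega)-\delta(\xi',\omega)$$
does not depend on the choice of $\omega$. Fix $\xi_0$ and put $a=\Delta(\cdot,\xi_0)$. Choosing $\omega$ linked to $\xi,\xi',\xi_0$ shows that $\Delta(\xi,\xi')=a(\xi)-a(\xi')$.

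Therefore the symmetric function $\delta(\xi,\eta)-a(\xi)-a(\eta)$ on linked pairs keeps its value when one entry is changed. By (V), any two linked pairs are connected by a chain of linked pairs
$$(\xi,\eta),\quad(\xi,\omega),\quad(\xi',\omega),\quad(\xi',\eta').$$
So this function is a constant $k$. With $c=a+k/2$ we get $\delta(\xi,\eta)=c(\xi)+c(\eta)$. Now (3) gives (1) for linked pairs.

If $\xi_1,\xi_2$ are not linked, choose $\xi_3$ linked to both, and $\xi_4$ linked to all three. This quadruple is admissible and has cross ratio $0$. Hence $f\xi_1,f\xi_2$ are not linked, and both sides of (1) are infinite.

Finally, every point belongs to a triple of pairwise linked points. The three equations (1) for this triple determine the three values of $u_{x,y}$. ∎

**Lemma 4.** *The function $u=u_{x,y}$ is bounded, and $\sup u=-\inf u=\|u\|_\infty$.*

*Proof.* Given $\xi$, use (R) to join it to some $\eta$ by a rank one line. Gromov products are nonnegative, so (1) gives
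$$u(\zeta)\ge-u(\eta)-2(\zeta|\eta)_x.$$
By Lemma 2, $u$ is bounded below near $\xi$. Since $\partial X$ is compact, $\inf u>-\infty$.

Next, given $\xi$, choose $\eta$ with $f\eta$ opposite to $f\xi$ at $y$. Then (1) gives $u(\xi)+u(\eta)\le0$. Hence $\sup u\le-\inf u$. Choosing instead $\eta$ opposite to $\xi$ at $x$ gives $u(\xi)+u(\eta)\ge0$. Hence $-\inf u\le\sup u$. ∎

### Proof of (a) and (b)

By Lemma 4, the maps
$$x\mapsto(b_\xi(x))_\xi,\qquad y\mapsto(\beta_\xi(y))_\xi$$
take values in $\ell^\infty(\partial X)$. They are isometric embeddings, because Busemann functions are 1-Lipschitz and every segment extends to a ray. We regard $X$ and $Y$ as subsets of this one metric space. The distance from $x$ to $y$ is then
$$
D(x,y)=\|u_{x,y}\|_\infty=\sup_\xi\big(\beta_\xi(y)-b_\xi(x)\big). \tag{4}
$$
So $M(x)$ is the distance from $x$ to $Y$, and is 1-Lipschitz. The set $M_x$ of nearest points is nonempty and compact because $Y$ is proper. It is convex because (4) is convex in $y$. This proves (a).

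Let $x_k\to x$ and $y_k\in M_{x_k}$. Then $D(x,y_k)\le M(x)+2d(x,x_k)$. So $(y_k)$ is bounded, and all its accumulation points lie in $M_x$. If $W$ is an open neighborhood of $F(x)$, then the open set $P^{-1}(W)$ contains $M_x$, and hence contains $y_k$ for large $k$. Thus $F(x_k)\to F(x)$. This proves (b).

### Proof of (c) and (d)

**Lemma 5.** *The set $F_Y$ is closed. For each compact $B\subset Y\setminus F_Y$ there is $\lambda>0$ such that every Busemann function $\beta$ of $Y$ satisfies*
$$\operatorname{Hess}(e^\beta)(w,w)\ge\lambda e^\beta|w|^2\quad\text{on }B.$$

*Proof.* In nonpositive curvature, $|J|^2$ is convex for every Jacobi field $J$. If it is bounded along a ray, it is therefore nonincreasing, and it is constant exactly when its initial derivative vanishes.

Let $S$ be the set of pairs $(\gamma,J)$, where $\gamma$ is a ray and $J$ is a perpendicular Jacobi field with $|J(t)|\le|J(0)|=1$ for all $t\ge0$. There are no conjugate points, so we can parametrize these pairs by $(\gamma'(0),J(0),J(1))$. The defining conditions are closed, and these three vectors have length at most one. Hence the map $\pi:S\to Y$, $(\gamma,J)\mapsto\gamma(0)$, is proper.

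The function $q=-\langle J'(0),J(0)\rangle$ is continuous and nonnegative on $S$, and $F_Y=\pi(q^{-1}(0))$. So $F_Y$ is closed, and $q\ge\lambda$ on the compact set $\pi^{-1}(B)$ for some $\lambda\in(0,1]$.

Let $w\perp\nabla\beta$ be a unit vector at a point of $B$. The field $J$ in (F3) is perpendicular, since $\langle J,\gamma'\rangle$ is affine, bounded and initially zero. Thus $\operatorname{Hess}\beta(w,w)\ge\lambda$. Also $\operatorname{Hess}\beta(\nabla\beta,\cdot)=0$, since $|\nabla\beta|=1$. The lemma now follows from
$$\operatorname{Hess}(e^\beta)=e^\beta(d\beta\otimes d\beta+\operatorname{Hess}\beta).\qquad∎$$

Let $B$ be a closed ball disjoint from $F_Y$, and take $\lambda$ from Lemma 5. We claim that
$$
d(y,y')^2\le\frac4\lambda\big(e^{d(x,x')}-1\big)\qquad\text{for all }y\in M_x\cap B,\ \ y'\in M_{x'}\cap B. \tag{5}
$$

By symmetry assume $M(x')\le M(x)$, so that $D(x,y')\le M(x)+d(x,x')$. Let $\sigma:[-s,s]\to B$ be the unit-speed segment from $y$ to $y'$. For fixed $\xi$ put
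$$\psi(t)=e^{u_{x,\sigma(t)}(\xi)}+e^{u_{x,\sigma(-t)}(\xi)}.$$
Then $\psi'(0)=0$, and $\psi''\ge\lambda\psi>0$ by Lemma 5. Hence $\psi\ge\psi(0)$, so $\psi''\ge\lambda\psi(0)$, and therefore $\psi(s)\ge(1+\lambda s^2/2)\psi(0)$. This gives
$$
(2+\lambda s^2)\,e^{u_{x,\sigma(0)}(\xi)}\le e^{D(x,y)}+e^{D(x,y')}\le e^{M(x)}\big(1+e^{d(x,x')}\big).
$$
By (4), $\sup_\xi u_{x,\sigma(0)}(\xi)\ge M(x)$. Taking the supremum over $\xi$ yields $2+\lambda s^2\le1+e^{d(x,x')}$, which is (5).

Suppose $y\in M_x\setminus F_Y$. Apply (5) with $x'=x$ and a small ball $B$ about $y$. It gives $M_x\cap B=\{y\}$, so $M_x=\{y\}$ by convexity. Thus each point of $Y\setminus F_Y$ is equivalent only to itself. In particular $P$ is injective there. Moreover $P^{-1}(P(U))=U$ for every open $U\subset Y\setminus F_Y$, so $P(U)$ is open. This proves (c).

By (b) and (c), the set $X\setminus F^{-1}(P(F_Y))=F^{-1}(P(Y\setminus F_Y))$ is open. On it, $F$ is a continuous map to $Y\setminus F_Y$ with $M_x=\{F(x)\}$. Each of its points therefore has a neighborhood of diameter at most $1$ that is mapped into a closed ball disjoint from $F_Y$. On this neighborhood (5) gives
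$$d(F(x),F(x'))\le\sqrt{8/\lambda}\;d(x,x')^{1/2}.$$
This proves (d) and completes the proof of the theorem. ∎

## 4. Applications

### Cocompact actions

The triangle inequality in $\ell^\infty(\partial X)$ gives
$$
|d(y,y')-d(x,x')|\le M(x)+M(x')\qquad(y\in M_x,\ y'\in M_{x'}). \tag{6}
$$
Let $\hat F(x)\in M_x$ be the circumcenter of the compact convex set $M_x$ [BH, Proposition II.2.7].

**Corollary A.** *In the setting of the theorem, suppose that a group $\Gamma$ acts isometrically and cocompactly on $X$ and $Y$, and that $f$ is equivariant. Then $M$ is bounded, and $\hat F:X\to Y$ is an equivariant $(1,2\sup M)$-quasi-isometry.*

*Proof.* Uniqueness in (1) gives $u_{gx,gy}(g\xi)=u_{x,y}(\xi)$ for $g\in\Gamma$. So $\hat F$ is equivariant, and the continuous function $M$ is invariant, hence bounded. Now apply (6). The image of $\hat F$ contains an orbit, so it is coarsely dense. ∎

### Extremal directions

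From now on, assume also that $f$ is a homeomorphism and that $Y$ satisfies (R). By (1), $f^{-1}$ then satisfies the same hypotheses as $f$. Its function is $-u_{x,y}\circ f^{-1}$, so it defines the same distance $D$. Put
$$K_{x,y}=\{\xi:u_{x,y}(\xi)=D(x,y)\}.$$
The following facts appear in [IM, §3.2], where (ii) and (iii) are adapted from work of Biswas.

**Lemma 6.**

(i) *$u_{x,y}(\xi)$ is jointly continuous in $(x,y,\xi)$.*

(ii) *If $y\in M_x$, then $0$ lies in the convex hull of $\{v_y(f\xi):\xi\in K_{x,y}\}$.*

(iii) *If $\xi\in K_{x,y}$ and $f\xi^*$ is opposite to $f\xi$ at $y$, then $\xi^*$ is opposite to $\xi$ at $x$, and $u_{x,y}(\xi^*)=-D(x,y)$.*

*Proof.* Write $u=u_{x,y}$.

(i) Join $\xi$ to some $\eta$ by a rank one line. For $\zeta$ near $\xi$,
$$u(\zeta)=2(f\zeta|f\eta)_y-2(\zeta|\eta)_x-u(\eta).$$
The first term is a nondecreasing limit of continuous functions of $\zeta$. The second is continuous by Lemma 2. So $u$ is lower semicontinuous. The same argument for $f^{-1}$ shows that $-u$ is lower semicontinuous. Joint continuity follows because the dependence on $x$ and on $y$ is 1-Lipschitz.

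(ii) Otherwise some vector $w$ satisfies $\langle w,v_y(f\xi)\rangle>0$ on a compact neighborhood $U$ of $K_{x,y}$. By (F3), moving $y$ slightly in the direction $w$ strictly decreases $u$ on $U$. Off $U$, the function $u$ is bounded away from its maximum. So the move decreases $\max u=D(x,y)$, a contradiction.

(iii) By (1), $0=2(\xi|\xi^*)_x+\big(D(x,y)+u(\xi^*)\big)$. Both summands are nonnegative, so both vanish. ∎

### Curvature at most −1

**Corollary B.** *Let $X,Y$ be $n$-dimensional Hadamard manifolds of curvature at most $-1$. The circumcenter extension of any Möbius homeomorphism $\partial X\to\partial Y$ is a $(1,\ln\frac{2n}{n+1})$-quasi-isometry $X\to Y$.*

The constants in [IM] are $\ln\frac43$ for $n=2$ and $\ln2$ for $n\ge3$. The improvement comes from the computation in the classical proof of Jung's theorem.

*Proof.* Any two distinct boundary points are joined by a rank one line, so (V) and (R) hold in both spaces. Perpendicular Jacobi fields satisfy $(|J|^2)''\ge2|J|^2$, so $F_Y=\emptyset$ and $F$ maps to $Y$.

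Let $y=F(x)$. By Lemma 6(ii) and Carathéodory's theorem, there is a convex combination $\sum_{i=0}^na_iv_i=0$ with $v_i=v_y(f\xi_i)$ and $\xi_i\in K_{x,y}$. Let $\theta_{ij}$ be the angle between $v_i$ and $v_j$, and let $d_t$ be the distance between the corresponding rays at time $t$. Comparison with the hyperbolic plane gives $\sinh(d_t/2)\ge\sinh(t)\sin(\theta_{ij}/2)$. Letting $t\to\infty$ and using (1),
$$\sin(\theta_{ij}/2)\le e^{-(f\xi_i|f\xi_j)_y}\le e^{-M(x)}.$$
Therefore
$$
1=\sum_{i\ne j}a_ia_j(1-\cos\theta_{ij})\le2e^{-2M(x)}\Big(1-\sum_ia_i^2\Big)\le\frac{2n}{n+1}\,e^{-2M(x)}.
$$
So $2M\le\ln\frac{2n}{n+1}$, and (6) gives the distance estimate. By symmetry, for each $z\in Y$ there is $x$ with $2D(x,z)\le\ln\frac{2n}{n+1}$. Since $d(z,F(x))\le2D(x,z)$, the image is coarsely dense. ∎

### Surfaces

**Corollary C.** *Suppose $\dim X=\dim Y=2$. Then each $M_x$ is a point and $F:X\to Y$ is a homeomorphism. It is locally Lipschitz on a dense open set, and $F$ and $M$ are differentiable almost everywhere.*

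*If both are differentiable at $x$ and $K_x=K_{x,F(x)}$ has at least five points, then $dF_x$ is an isometry. If $K_x$ has at least five points for almost every $x$, then $F$ is an isometry.*

The cyclic-order and five-point ideas below are those of [IM, §5.1].

*Proof. Uniqueness and differentiability.* Let $y\in M_x$ with $M(x)>0$. By Lemma 6(iii), $f(K_{x,y})$ contains no pair opposite at $y$. By Lemma 6(ii) and Carathéodory's theorem, $0$ is therefore interior to a triangle with vertices $v_i=v_y(f\xi_i)$, where $\xi_1,\xi_2,\xi_3\in K_{x,y}$.

Let $r>0$ be the distance from $0$ to the boundary of this triangle. Every unit vector $w$ satisfies $\langle-v_i,w\rangle\ge r$ for some $i$. Convexity of the functions $\beta_{\xi_i}$ then gives
$$
D(x,y')\ge M(x)+r\,d(y,y')\qquad\text{for all }y'\in Y. \tag{7}
$$
If $M(x)=0$, then $x=y$ in $\ell^\infty(\partial X)$, and (7) holds with $r=1$. So in all cases $M_x$ is a point, and
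$$r\,d(F(x),F(x'))\le D(x,F(x'))-M(x)\le2d(x,x'). \tag{8}$$
Thus $F$, like $M$, has a finite pointwise Lipschitz constant everywhere. By Stepanov's theorem such maps are differentiable almost everywhere.

*Local Lipschitz continuity.* Choose a triangle as above for each point of $\{M>0\}$. Then $r$ is locally bounded away from zero on this set. Indeed, suppose $x_k\to x$ with $M(x)>0$ and $r(x_k)\to0$. Along a subsequence, one side of the triangle tends to a diameter of the unit circle. By Lemma 6(i), $f(K_x)$ then contains a pair opposite at $F(x)$, which is impossible.

So by (8), $F$ is locally Lipschitz on $\{M>0\}$. By (6), it preserves distances on $\{M=0\}$. The union of $\{M>0\}$ and the interior of $\{M=0\}$ is open and dense.

*Invertibility.* Let $G$ be the circumcenter extension of $f^{-1}$, and let $y=F(x)$. If $M(x)=0$, clearly $G(y)=x$. Otherwise take $\xi_i$ as above and $\xi_i^*$ as in Lemma 6(iii).

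Three unit vectors in a plane have $0$ in the interior of their convex hull exactly when they and their negatives are six distinct points that alternate around the circle. The circle homeomorphism $f^{-1}$ preserves alternation. So $0$ is interior to the triangle with vertices $v_x(\xi_i^*)=-v_x(\xi_i)$. The argument for (7) now gives
$$D(x',y)\ge\max_i\big(b_{\xi_i^*}(x')-\beta_{\xi_i^*}(y)\big)>D(x,y)\qquad\text{for }x'\ne x.$$
Thus $G(y)=x$. By symmetry, the continuous maps $F$ and $G$ are mutually inverse.

*Five points.* For $\xi\in K_x$, the nonnegative function $x'\mapsto M(x')-\beta_\xi(F(x'))+b_\xi(x')$ vanishes at $x$. Differentiating gives
$$v_x(\xi)=A\,v_{F(x)}(f\xi)+p,\qquad A=(dF_x)^*,\quad p=\nabla M(x).$$
On the unit circle, $w\mapsto|Aw+p|^2-1$ is a trigonometric polynomial of degree at most two. It has five zeros, so it vanishes identically. The map $A$ is invertible because the points $v_x(\xi)$, $\xi\in K_x$, are not collinear. Comparing $w$ with $-w$ gives $\langle Aw,p\rangle=0$ for all $w$. Hence $p=0$ and $A$ is an isometry.

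If this holds almost everywhere, then the Lipschitz function $M$ is constant. If $M\equiv0$, then $F$ is an isometry by (6). Otherwise $F$ is locally Lipschitz everywhere. So is $G$, since the distance from $F(x)$ to $X$ equals $M(x)>0$. As $F$ preserves null sets, both maps have isometric differentials almost everywhere. Hence both are 1-Lipschitz, and $F$ is an isometry. ∎
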